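\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\CO{{\mathcal O}}
\def\CH{{\mathcal H}}
\def\gm{{\mathfrak g}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Av}{Av}

\title[Semilinear waves on asymptotically Euclidean manifolds]{A short proof of long time existence for semilinear waves on asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bony and H\"afner on quadratic semilinear wave equations for a non-trapping metric on $\R^d$, $d\ge3$, which tends to the Euclidean metric at the rate $\<x\>^{-\rho}$. Solutions with data of small size $\delta$ exist up to time $\delta^{-n}$, for any $n$, if $\rho\ge1$. They are global if $d\ge4$ and $\rho>1$. The underlying local energy estimate is proved for all $\rho>0$ with one Morawetz multiplier, whose error term is absorbed by time averaging and finite speed of propagation. The proof needs neither a frequency decomposition nor resolvent estimates.
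\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the small data problem for wave equations with a quadratic nonlinearity on a non-trapping, asymptotically Euclidean manifold. Our aim is a short proof of the existence theorem of Bony and H\"afner \cite{BH}. For the flat metric and data of size $\delta$, solutions are global when $d\ge4$ (Klainerman \cite{Kl}). When $d=3$, they exist up to time $e^{c/\delta}$ (John and Klainerman \cite{JK}) and may then blow up (John \cite{Jo}). Keel, Smith and Sogge \cite{KSS} showed that such results follow from a weighted space-time $L^2$ estimate for the linear equation and a weighted Sobolev inequality.

For a metric which is not close to the flat one, the linear estimate is the main difficulty. In \cite{BH} it comes from Mourre theory \cite{Mou}. Low, intermediate and high frequencies each have their own conjugate operators, and the low frequencies require a dyadic decomposition and a series of weighted resolvent bounds. Sogge and Wang \cite{SW} reached the life time $e^{c/\delta}$ for $d=3$ and $\rho>1$, taking the linear estimates of \cite{BH} as an input. Other approaches to the low frequencies are due to Vasy and Wunsch \cite{VW} and to Bouclet \cite{Bo}. Metcalfe, Sterbenz and Tataru \cite{MST} proved local energy decay for a much larger class of operators in three space dimensions, again with separate arguments in three frequency ranges.

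Here all frequencies are treated together. A Morawetz multiplier of scale $R$ controls the time integral of the energy in $\{|x|\le R\}$, up to an error located in a fixed ball. Neither this ball nor the constant in front of the error depends on $R$. On the other hand, averaged over a long time $\tau$, the fixed ball contains only a small fraction of the energy of any wave. By finite speed of propagation, only the energy within distance $\tau$ of the ball is involved. Hence the error can be absorbed as soon as $R$ is large compared with $\tau$. Apart from textbook material, we use two classical qualitative facts: propagation of singularities, and the absence of positive eigenvalues, which is also quoted in \cite{BH}.

The individual tools are known. Multipliers of this kind go back to Morawetz \cite{Mo68}; see \cite{MS} for small perturbations of the flat metric. The smoothing property of the truncated propagator is the basis of Vainberg's method \cite{Va}, and the averaging of compact operators is the RAGE theorem \cite{RS}. Removing a compact error from a positive commutator is part of Mourre's theory, and averages along the flow are used to obtain strict Mourre estimates in \cite{FRT,Ti}. The idea of turning a qualitative uniform decay into a quantitative one appears in \cite{Mo66}. We take the induction on the number of rotations from \cite{BH}, and the nonlinear step is a variant of \cite{KSS}. What we have not found in the literature is the absorption argument of Section \ref{s4.1}, which replaces the frequency analysis.

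We now give the precise statements. Let $\gm=\sum g_{i,j}(x)\,dx^i\,dx^j$ be a smooth Riemannian metric on $\R^d$, $d\ge3$, such that, for some $\rho>0$,
\begin{equation}\tag{H1}\label{H1}
\partial^\alpha(g_{i,j}-\delta_{i,j})=\CO\big(\<x\>^{-\rho-|\alpha|}\big)\quad\text{for all }\alpha\in\N^d,
\end{equation}
\begin{equation}\tag{H2}\label{H2}
\gm\text{ is non-trapping: every unit speed geodesic ray is unbounded.}
\end{equation}
The symbols $\nabla$, $\dive$ and $\Delta$ refer to $\gm$, whereas $\partial$ and $\Delta_0$ are the Euclidean gradient and Laplacian. We put $g=(\det\gm)^{1/4}$, so that the Riemannian measure is $d\mu=g^2dx$, and $P=-g\Delta g^{-1}$. The norm of $L^2(\R^d,dx)$ is $\|\cdot\|$, and $\Omega^\alpha$ is a product of $|\alpha|$ rotation fields $x_k\partial_\ell-x_\ell\partial_k$. Given a quadratic form $Q$, consider
\begin{equation}\label{NLW}
\left\{\begin{aligned}
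&(\partial_t^2+P)u=Q(u'),\qquad u'=\big(\partial_tu,\partial(g^{-1}u)\big),\\
&(u,\partial_tu)_{|t=0}=(u_0,u_1).
\end{aligned}\right.
\end{equation}
The result to be proved is \cite[Theorem 1.1]{BH}.

\begin{theorem}\sl\label{T1}
Assume \eqref{H1} and \eqref{H2}, and put $M=2\big(\lceil\frac{d-1}2\rceil+1\big)$. Let $u_0,u_1\in C_0^\infty(\R^d)$ satisfy
\begin{equation}\label{data}
\sum_{|\alpha|+|\beta|\le M+1}\|\partial^\beta\Omega^\alpha u_0\|+\sum_{|\alpha|+|\beta|\le M}\|\partial^\beta\Omega^\alpha u_1\|\le\delta .
\end{equation}

$i)$ Let $d\ge3$ and $\rho\ge1$. For every $n>0$ there is $\delta_n>0$ such that, if $\delta\le\delta_n$, then \eqref{NLW} has a unique solution in $C^\infty([0,\delta^{-n}]\times\R^d)$.

$ii)$ Let $d\ge4$ and $\rho>1$. There is $\delta_\infty>0$ such that, if $\delta\le\delta_\infty$, then \eqref{NLW} has a unique solution in $C^\infty([0,+\infty[\times\R^d)$.
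\end{theorem}

\begin{remark}\sl
The thresholds do not depend on the support of the data. The proof applies unchanged to any quadratic form in $(\<x\>^{-1}u,\partial_tu,\partial u)$ whose coefficients satisfy $\partial^\alpha c=\CO(\<x\>^{-|\alpha|})$, and so it also covers \cite[Remark 1.2]{BH}. We do not pursue the longer life time of \cite{SW}.
\end{remark}

We write the linear equation as a system for a pair $w=(w_0,w_1)$, with a source in both components:
\begin{equation}\label{LW}
\partial_tw=Aw+F,\qquad A(f_0,f_1)=(f_1,\Delta f_0).
\end{equation}
The size of a pair $f=(f_0,f_1)$ at a point is measured by the functions
\begin{equation*}
|f|_k=\<x\>^{-1}|f_0|+\sum_{1\le|\beta|\le k+1}|\partial^\beta f_0|+\sum_{|\beta|\le k}|\partial^\beta f_1|,\qquad
[f]_N=\sum_{|\alpha|\le N}|\Omega^\alpha f|_{N-|\alpha|}.
\end{equation*}
For $\sigma>1$ and a function $h$ on $[0,T]\times\R^d$, let
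\begin{equation*}
\|h\|_X=\sup_{0\le t\le T}\|h(t)\|+\big\|\<x\>^{-\sigma/2}h\big\|_{L^2([0,T]\times\R^d)},\qquad
\|h\|_Y=\big\|\<x\>^{\sigma/2}h\big\|_{L^2([0,T]\times\R^d)}.
\end{equation*}
In the next two theorems, $w$ and $F$ are smooth on $[0,T]\times\R^d$, have compact support, and satisfy \eqref{LW}. Constants in $\lesssim$ never depend on $T$ or on the supports.

\begin{theorem}\sl\label{T2}
Assume \eqref{H1} and \eqref{H2} with $\rho>0$, and let $1<\sigma<1+\rho$. Then
\begin{equation*}
\big\||w|_0\big\|_X\lesssim\big\||w(0)|_0\big\|+\big\||F|_0\big\|_Y.
\end{equation*}
\end{theorem}

For the higher order estimate, put $\kappa=\min\big(\rho,\frac{d-1}2\big)$. The two parts of Theorem \ref{T1} are the cases $\kappa\ge1$ and $\kappa>1$. Accordingly, we choose $\sigma$ and a number $K=K(T)\ge1$ in one of two ways:
\begin{equation}\label{choice}
\begin{aligned}
&i)&&\kappa\ge1,&&\sigma=1+\varepsilon,&&K=\<T\>^{\varepsilon},\quad\text{with }0<\varepsilon<1,\\
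&ii)&&\kappa>1,&&\sigma=\kappa,&&K=1.
\end{aligned}
\end{equation}
Both choices satisfy $1<\sigma<1+\rho$.

\begin{theorem}\sl\label{T3}
Assume \eqref{H1} and \eqref{H2}, and let $N\in\N$. In either case of \eqref{choice},
\begin{equation*}
\big\|[w]_N\big\|_X\lesssim K^N\Big(\big\|[w(0)]_N\big\|+\big\|[F]_N\big\|_Y\Big).
\end{equation*}
\end{theorem}

The plan is as follows. Section \ref{s2} contains an averaging result for unitary groups. In Section \ref{s3} we apply it to the wave group and compute the effect of the multiplier. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{s4}, and Theorem \ref{T1} in Section \ref{s5}. The classical results that we quote are stated in Appendix \ref{sA}.

\section{The general setting}\label{s2}

In this section, $U(t)$ is a strongly continuous unitary group on a complex Hilbert space $\CH$, and its generator has no eigenvalue. For a bounded operator $L$ and $\tau>0$, define
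\begin{equation*}
\Av_\tau(L)=\frac1\tau\int_0^\tau U(-t)LU(t)\,dt.
\end{equation*}
The map $\Av_\tau$ preserves order and does not increase norms. We first recall a form of the RAGE theorem.

\begin{lemma}\sl\label{rage}
If $L$ is compact, then $\|\Av_\tau(L)\|\to0$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
By linearity and density, we may take $L=\<\cdot,h\>h$. The squared Hilbert--Schmidt norm of $\Av_\tau(L)$ is then
\begin{equation*}
\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau|\<U(t-s)h,h\>|^2\,ds\,dt\le\frac1\tau\int_{-\tau}^\tau|\<U(t)h,h\>|^2\,dt.
\end{equation*}
The function $\<U(t)h,h\>$ is the Fourier transform of a finite measure without atoms. By Wiener's theorem \cite[Theorem XI.114]{RS}, the right hand side tends to $0$.
\end{proof}

\begin{proposition}\sl\label{abstract}
Let $B$ be a bounded operator such that $BU(t)B^*$ is compact for $|t|\ge t_0>0$. Then $\|\Av_\tau(B^*B)\|\to0$ as $\tau\to+\infty$.
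\end{proposition}

\begin{proof}
We may assume $\|B\|\le1$. For an integer $\ell\ge1$, put
\begin{equation*}
L_j=U(-jt_0)B^*BU(jt_0),\qquad S=\frac1\ell\sum_{j=0}^{\ell-1}L_j.
\end{equation*}
We have $0\le L_j\le1$. For $j\ne k$, the product $L_jL_k$ contains the factor $BU((j-k)t_0)B^*$ and is compact. Hence $\ell S^2\le1+L$ with $L$ compact and self-adjoint. Since $(\sqrt\ell S-1)^2\ge0$, it follows that
\begin{equation*}
2\sqrt\ell\,S\le1+\ell S^2\le2+L.
\end{equation*}
A translation in $t$ gives $\|\Av_\tau(L_j)-\Av_\tau(B^*B)\|\le2jt_0/\tau$. Therefore
\begin{equation*}
0\le\Av_\tau(B^*B)\le\frac{2\ell t_0}\tau+\frac1{\sqrt\ell}+\|\Av_\tau(L)\|.
\end{equation*}
Let $\tau\to+\infty$, using Lemma \ref{rage}, and then let $\ell\to+\infty$.
\end{proof}

\section{The wave equation and the Morawetz estimate}\label{s3}

From now on, $\CH$ is the completion of $C_0^\infty(\R^d)^2$ for the energy norm
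\begin{equation*}
\|f\|_\CH^2=\int\big(|\nabla f_0|_\gm^2+|f_1|^2\big)\,d\mu,
\end{equation*}
and $U(t)=e^{tA}$ is the wave group, which is unitary on $\CH$. Since $d\ge3$, Hardy's inequality shows that $\|f\|_\CH$ is equivalent to $\||f|_0\|$. In particular, multiplication by a function in $C_0^\infty(\R^d)$ is bounded on $\CH$.

\subsection{Averaged decay of the local energy}

\begin{proposition}\sl\label{mean}
Let $\chi\in C_0^\infty(\R^d;\R)$ and $\eta>0$. There is $\tau\ge1$ such that
\begin{equation*}
\frac1\tau\int_0^\tau\|\chi U(t)f\|_\CH^2\,dt\le\eta\|f\|_\CH^2\quad\text{for all }f\in\CH.
\end{equation*}
\end{proposition}

\begin{proof}
It suffices to check the hypotheses of Proposition \ref{abstract} with $B=\chi$.

$\bullet$ The generator has no eigenvalue. Indeed, $Af=i\lambda f$ gives $f_1=i\lambda f_0$ and $-\Delta f_0=\lambda^2f_0$. If $\lambda\ne0$, then $f_0\in L^2$, and $f=0$ by Theorem \ref{eig}. If $\lambda=0$, then $f_1=0$ and $\int\gm(\nabla f_0,\nabla\varphi)\,d\mu=0$ for all $\varphi\in C_0^\infty$, so that again $f=0$.

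$\bullet$ The operator $\chi U(t)\chi$ is compact for large $|t|$. By \eqref{H1}, a unit speed geodesic satisfies $\frac{d^2}{dt^2}|x|^2=\big(2+\CO(\<x\>^{-\rho})\big)|\dot x|^2$. Take a closed ball, centered at $0$ and containing $\supp\chi$, outside which this quantity is positive. A geodesic which leaves the ball cannot return, since $|x|^2$ would have a local maximum outside it. Each geodesic starting in the ball is outside at some positive time by \eqref{H2}, and the same time works for nearby initial conditions. By compactness, there is $t_0$ such that no geodesic of length at least $t_0$ has both endpoints in $\supp\chi$.

For $|t|\ge t_0$, Theorem \ref{prop} then shows that $\chi U(t)\chi$ maps $\CH$ into smooth pairs supported in $\supp\chi$. This map is bounded into $H^2\times H^1$ by the closed graph theorem. It is therefore compact on $\CH$ by Rellich's theorem.

$\bullet$ Finally, we have
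\begin{equation*}
\<\chi f,h\>_\CH-\<f,\chi h\>_\CH=\int\gm\big(\nabla\chi,\ f_0\nabla\overline{h_0}-\overline{h_0}\nabla f_0\big)\,d\mu.
\end{equation*}
The map $f\mapsto f_0$ is compact from $\CH$ to $L^2(\supp\chi)$, so $\chi-\chi^*$ is compact. Thus $\chi U(t)\chi^*$ is compact for $|t|\ge t_0$.
\end{proof}

\subsection{The Morawetz estimate at scale $R$}

In the rest of the paper, functions are real valued. This is no restriction, since the linear estimates apply separately to real and imaginary parts. Fix $1<\sigma<1+\rho$. For $R\ge1$, put
\begin{equation*}
b(x)=\<x/R\>^{-\sigma},\qquad a(x)=\int_0^1b(\theta x)\,d\theta,\qquad e_R(f)=f_1^2+|\nabla f_0|_\gm^2+\frac{f_0^2}{R^2+|x|^2},
\end{equation*}
and define the bilinear form
\begin{equation*}
J(f,h)=\int f_1\,a\Big(x\cdot\partial h_0+\frac{d-1}2h_0\Big)\,d\mu.
\end{equation*}

\begin{proposition}\sl\label{mor}
There are $r_0$ and $C_0$, independent of $R\ge1$, such that, for $f,h\in C_0^\infty(\R^d)^2$,
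\begin{gather}
|J(f,h)|\le C_0R\int|f|_0\,|h|_0\,dx,\label{J1}\\
\frac14\int b\,e_R(f)\,d\mu\le-J(Af,f)-J(f,Af)+C_0\int_{|x|\le r_0}|f|_0^2\,dx.\label{J2}
\end{gather}
\end{proposition}

\begin{proof}
All constants in this proof are independent of $R$.

$\bullet$ We begin with bounds on $a$. As $b$ is radially decreasing and $\sigma>1$,
\begin{equation}\label{a1}
b\le a\lesssim\<x/R\>^{-1}\le\<x\>^{\sigma-1}b.
\end{equation}
In particular $\<x\>a\lesssim R$, which gives \eqref{J1}. Next, $|x|^{-1}|\partial b|+|\partial^2b|\lesssim b/(R^2+|x|^2)$. Differentiating under the integral sign and using $\theta^2/(R^2+\theta^2|x|^2)\le1/(R^2+|x|^2)$, we get
\begin{equation}\label{a2}
|x|^{-1}|\partial a|+|\partial^2a|\lesssim\frac a{R^2+|x|^2}.
\end{equation}
As functions of $r=|x|$, $a$ and $b$ satisfy $(ra)'=b$ and $a'\le0$. Since $d\ge3$,
\begin{equation}\label{a3}
-\Delta_0a=-\frac{b'}r-(d-3)\frac{a'}r\ge\frac{\sigma b}{R^2+|x|^2}.
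\end{equation}

$\bullet$ Let $V$ be the vector field $a\,x\cdot\partial$ and let $q=\frac{d-1}2a$. Integration by parts gives
\begin{equation*}
-J(Af,f)-J(f,Af)=-\int\Big(\Delta f_0\,(V+q)f_0+f_1(V+q)f_1\Big)\,d\mu=\int\Theta\,d\mu,
\end{equation*}
where
\begin{equation*}
\Theta=\Big(\frac12\dive V-q\Big)\big(f_1^2-|\nabla f_0|_\gm^2\big)+\gm\big(\nabla_{\nabla f_0}V,\nabla f_0\big)-\frac12(\Delta q)f_0^2.
\end{equation*}
The Jacobian matrix of $V$ is $a\delta_{i,j}+a'x_ix_j/r$. It is symmetric, with eigenvalues $b$ (once) and $a\ge b$ ($d-1$ times). By \eqref{H1}, the Christoffel symbols are $\CO(\<x\>^{-1-\rho})$. Together with \eqref{a2} and \eqref{a3}, this yields
\begin{align*}
\frac12\dive V-q&=\frac b2+\CO\big(\<x\>^{-\rho}a\big),\\
\gm(\nabla_\xi V,\xi)&\ge\big(b-C\<x\>^{-\rho}a\big)|\xi|_\gm^2,\\
-\frac12\Delta q&\ge\Big(\frac b2-C\<x\>^{-\rho}a\Big)\frac1{R^2+|x|^2}.
\end{align*}
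Using \eqref{a1}, we conclude that
\begin{equation*}
\Theta\ge\Big(\frac12-C\<x\>^{\sigma-1-\rho}\Big)\,b\,e_R(f).
\end{equation*}
Since $\sigma<1+\rho$, the factor in parentheses is at least $1/4$ for $|x|\ge r_0$, with $r_0$ independent of $R$. For $|x|\le r_0$, it is bounded and $b\,e_R(f)\lesssim|f|_0^2$. This proves \eqref{J2}.
\end{proof}

\section{Proof of the linear estimates}\label{s4}

\subsection{The local energy estimate}\label{s4.1}

\begin{proof}[Proof of Theorem \ref{T2}]
With $R\ge1$ to be chosen, introduce the finite quantities
\begin{equation*}
I=\int_0^T\!\!\int b\,e_R(w)\,d\mu\,dt,\qquad E=\sup_{0\le t\le T}\|w(t)\|_\CH^2,\qquad W=\int_0^T\!\!\int|w|_0\,|F|_0\,dx\,dt.
\end{equation*}
The identity $\frac d{dt}\|w\|_\CH^2=2\<w,F\>_\CH$ gives
\begin{equation}\label{energy}
E\lesssim\|w(0)\|_\CH^2+W.
\end{equation}

$\bullet$ Fix $\chi\in C_0^\infty(\R^d)$ equal to $1$ near $\{|x|\le r_0\}$. By \eqref{LW},
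\begin{equation*}
\frac d{dt}J(w,w)=J(Aw,w)+J(w,Aw)+J(F,w)+J(w,F).
\end{equation*}
Integrating in time and applying Proposition \ref{mor}, we obtain
\begin{equation}\label{step1}
I\le C_1\int_0^T\|\chi w\|_\CH^2\,dt+C_1R\,(E+W).
\end{equation}
Fix also $\psi_0\in C_0^\infty(\R^d)$ equal to $1$ on the unit ball, and put $\psi(x)=\psi_0(x/R)$. On $\supp\psi$ we have $b\gtrsim1$ and $|\nabla\psi|_\gm^2\lesssim(R^2+|x|^2)^{-1}$. Hence
\begin{equation}\label{cut}
\|\psi f\|_\CH^2\le C_2\int b\,e_R(f)\,d\mu.
\end{equation}
The function $\chi$ and the constants $C_1$, $C_2$ do not depend on $R$.

$\bullet$ We now choose the parameters, in this order. Let $\eta=1/(4C_1C_2)$. Let $\tau$ be given by Proposition \ref{mean} for $\chi$ and $\eta$. Finally, take $R$ so large that $\psi=1$ at all points whose distance to $\supp\chi$ is at most $\tau+1$. By finite speed of propagation (Theorem \ref{prop}), we have $\chi U(t)=\chi U(t)\psi$ for $0\le t\le\tau$. For such $t$ and $0\le s\le T-\tau$, Duhamel's formula becomes
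\begin{equation*}
\chi w(s+t)=\chi U(t)\psi w(s)+\chi\int_0^tU(t-t')F(s+t')\,dt'.
\end{equation*}
Proposition \ref{mean}, applied to $\psi w(s)$, and the Cauchy--Schwarz inequality give
\begin{equation*}
\frac1\tau\int_s^{s+\tau}\|\chi w\|_\CH^2\,dt\le2\eta\|\psi w(s)\|_\CH^2+C\tau\int_s^{s+\tau}\|F\|_\CH^2\,dt.
\end{equation*}
Integrate over $s\in[0,T-\tau]$. The left hand side then dominates the integral of $\|\chi w\|_\CH^2$ over $[\tau,T-\tau]$, and the remaining times contribute at most $C\tau E$. With \eqref{cut}, we get
\begin{equation}\label{step2}
\int_0^T\|\chi w\|_\CH^2\,dt\le2\eta C_2I+C\tau^2\int_0^T\|F\|_\CH^2\,dt+C\tau E.
\end{equation}
For $T\le2\tau$, this inequality holds trivially because of its last term.

$\bullet$ Insert \eqref{step2} in \eqref{step1}. Since $2\eta C_1C_2=1/2$, the term containing $I$ is absorbed by the left hand side. The parameters $\tau$ and $R$ are now fixed, so that
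\begin{equation*}
I\lesssim E+W+\big\||F|_0\big\|_Y^2\qquad\text{and}\qquad\<x\>^{-\sigma}|w|_0^2\lesssim b\,e_R(w).
\end{equation*}
Using \eqref{energy} and $W\le\||w|_0\|_X\||F|_0\|_Y$, we arrive at
\begin{equation*}
\big\||w|_0\big\|_X^2\lesssim E+I\lesssim\|w(0)\|_\CH^2+\big\||w|_0\big\|_X\big\||F|_0\big\|_Y+\big\||F|_0\big\|_Y^2,
\end{equation*}
and the theorem follows.
\end{proof}

\subsection{Higher order estimates}

Spatial derivatives are obtained by commuting with $A$. This is the reason for allowing a source in both components of \eqref{LW}.

\begin{lemma}\sl\label{ell}
Let $k\in\N$ and $\nu\ge0$. For $f\in C_0^\infty(\R^d)^2$, we have $|Af|_k\lesssim|f|_{k+1}$ and
\begin{equation*}
\big\|\<x\>^{-\nu}|f|_{k+1}\big\|\lesssim\big\|\<x\>^{-\nu}|Af|_k\big\|+\big\|\<x\>^{-\nu}|f|_k\big\|.
\end{equation*}
\end{lemma}

\begin{proof}
The first bound holds because $\Delta$ has no term of order zero. For the second, apply the interior elliptic estimate to a function $h$ minus its mean on the ball $B(y,2)$. With Poincar\'e's inequality, we get, uniformly in $y$,
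\begin{equation*}
\|\partial^2h\|_{L^2(B(y,1))}^2\lesssim\|\Delta h\|_{L^2(B(y,2))}^2+\|\partial h\|_{L^2(B(y,2))}^2.
\end{equation*}
Multiplying by $\<y\>^{-2\nu}$ and integrating in $y$ gives
\begin{equation*}
\|\<x\>^{-\nu}\partial^2h\|\lesssim\|\<x\>^{-\nu}\Delta h\|+\|\<x\>^{-\nu}\partial h\|.
\end{equation*}
Take $h=\partial^\beta f_0$ with $|\beta|=k$, for which $|\Delta h|+|\partial h|\lesssim|Af|_k+|f|_k$. This controls the derivatives of $f_0$ of order $k+2$. Those of $f_1$ of order $k+1$ are among the terms of $|Af|_k$.
\end{proof}

The next lemma is the only source of growth in $T$. It will serve both for the commutators with rotations and for the nonlinearity.

\begin{lemma}\sl\label{weight}
In either case of \eqref{choice}, we have $\|\<x\>^{-\kappa}h\|_Y\le K\|h\|_X$.
\end{lemma}

\begin{proof}
In case $ii)$, this follows from $\<x\>^{\sigma-2\kappa}=\<x\>^{-\sigma}$. In case $i)$, distinguishing $|x|\le T$ from $|x|>T$, we find
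\begin{equation*}
\<x\>^{\sigma-2\kappa}\le\<x\>^{\varepsilon-1}\le\<T\>^{2\varepsilon}\<x\>^{-\sigma}+\<T\>^{\varepsilon-1}.
\end{equation*}
Multiply by $h^2$ and integrate over $[0,T]\times\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
$\bullet$ We first claim that, for every $k\in\N$,
\begin{equation}\label{orderk}
\big\||w|_k\big\|_X\lesssim\big\||w(0)|_k\big\|+\big\||F|_k\big\|_Y.
\end{equation}
The case $k=0$ is Theorem \ref{T2}. The pair $Aw$ solves \eqref{LW} with source $AF$. If \eqref{orderk} holds for $k$, apply it to $w$ and to $Aw$. Lemma \ref{ell}, with $\nu=0$ and $\nu=\sigma/2$, then gives \eqref{orderk} for $k+1$.

$\bullet$ We now add the rotations. Let ${\mathcal D}$ be the space of operators $\sum_{1\le|\beta|\le2}c_\beta\partial^\beta$ such that $\partial^\gamma c_\beta=\CO(\<x\>^{-\rho-|\gamma|})$ for all $\gamma$. It contains $\Delta-\Delta_0$ and is stable under commutation with rotations. Since rotations commute with $\Delta_0$, the commutator $[\Omega^\alpha,\Delta]$ is a sum of terms $L\Omega^\gamma$ with $L\in{\mathcal D}$ and $|\gamma|<|\alpha|$. Thus, for $|\alpha|\le N$, the pair $\Omega^\alpha w$ solves \eqref{LW} with source $\Omega^\alpha F+F_\alpha$, where $F_\alpha=(0,[\Omega^\alpha,\Delta]w_0)$ satisfies
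\begin{equation*}
|F_\alpha|_{N-|\alpha|}\lesssim\<x\>^{-\rho}\sum_{|\gamma|<|\alpha|}|\Omega^\gamma w|_{N-|\gamma|}.
\end{equation*}
Put $S_j=\sum_{|\alpha|\le j}\big\||\Omega^\alpha w|_{N-|\alpha|}\big\|_X$ and $S_{-1}=0$. As $\rho\ge\kappa$, estimate \eqref{orderk} and Lemma \ref{weight} give
\begin{equation*}
S_j\lesssim\big\|[w(0)]_N\big\|+\big\|[F]_N\big\|_Y+KS_{j-1},\qquad0\le j\le N.
\end{equation*}
The theorem follows by induction on $j$.
\end{proof}

\section{Proof of the nonlinear result}\label{s5}

Let $Z^\alpha$ denote a product of $|\alpha|$ fields taken among the $\partial_j$ and the rotations. These fields span a Lie algebra, so they can be reordered at the cost of shorter products. We need the weighted Sobolev inequality of \cite{Kl}, in the following form.

\begin{lemma}\sl\label{sob}
For $h\in C_0^\infty(\R^d)$, we have $|h(x)|\lesssim\<x\>^{-\frac{d-1}2}\sum_{|\alpha|\le M/2}\|Z^\alpha h\|$.
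\end{lemma}

\begin{proof}
Since $M/2>d/2$, the case $|x|\le1$ is the usual Sobolev inequality. For $|x|\ge1$, apply the embedding $H^{M/2}\subset L^\infty$ to $(r,\omega)\mapsto h(r\omega)$ on the cylinder $[|x|,|x|+1]\times{\mathbb S}^{d-1}$. Its constant does not depend on $x$. The rotations span the tangent spaces of the sphere, and $\partial_r^j$ is a combination of the $\partial^\beta$, $|\beta|=j$, with bounded coefficients. Finally, $dr\,d\omega\le|x|^{1-d}r^{d-1}dr\,d\omega$ on the cylinder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $v=g^{-1}u$ and $Dv=(\<x\>^{-1}v,\partial v,\partial_tv)$. The equation in \eqref{NLW} becomes
\begin{equation}\label{veq}
\partial_t^2v-\Delta v=G,\qquad G=g^{-1}Q(g\,\partial_tv,\partial v).
\end{equation}
We only use that $G$ is a quadratic form in $Dv$ whose coefficients $c(x)$ have all their derivatives $Z^\alpha c$ bounded. Let $v$ be the unique smooth solution on the maximal interval $[0,T_*[$, given by Lemma \ref{local}. Then $w=(v,\partial_tv)$ solves \eqref{LW} with $F=(0,G)$, and $\|[w(0)]_M\|\lesssim\delta$ by \eqref{data}.

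In case $i)$, we may assume $n\ge1$ and $\delta\le1$. We take $T_1=\delta^{-n}$ and $\varepsilon=\frac1{2n(2M+1)}$ in \eqref{choice}. In case $ii)$, $T_1>0$ is arbitrary. We have to show that $T_*>T_1$. Let $K=K(T_1)$. For $T\le T_1$ with $T<T_*$, let $\Phi(T)$ be the $X$ norm of $[w]_M$ on $[0,T]$. It is a continuous function of $T$.

Reordering the fields gives $\sum_{|\alpha|\le M}|Z^\alpha Dv|\lesssim[w]_M$. When at most $M$ fields act on $G$, one of the two factors $Dv$ in each term receives at most $M/2$ of them. We bound this factor by Lemma \ref{sob} and obtain, on $[0,T]\times\R^d$,
\begin{equation*}
[F]_M\lesssim[w]_M\sum_{|\alpha|\le M/2}|Z^\alpha Dv|\lesssim\Phi(T)\,\<x\>^{-\frac{d-1}2}[w]_M.
\end{equation*}
Since $\frac{d-1}2\ge\kappa$, Lemma \ref{weight} gives $\|[F]_M\|_Y\lesssim K\Phi(T)^2$. By Theorem \ref{T3}, there is $C$, independent of $\delta$, $T$ and $T_1$, such that
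\begin{equation}\label{boot}
\Phi(0)\le C\delta,\qquad\Phi(T)\le CK^M\big(\delta+K\Phi(T)^2\big).
\end{equation}
We have $K^{2M+1}\le2\delta^{-1/2}$ in case $i)$ and $K=1$ in case $ii)$. In both cases, for $\delta$ small enough,
\begin{equation*}
4C^2K^{2M+1}\delta<1.
\end{equation*}
Then \eqref{boot} excludes the value $\Phi(T)=2CK^M\delta$, and $\Phi$ stays below it by continuity. If $T_*\le T_1$, Lemma \ref{sob} now shows that $Dv$ is bounded on $[0,T_*[\times\R^d$, which contradicts Lemma \ref{local}. Hence $T_*>T_1$.
\end{proof}

\appendix

\section{Classical results}\label{sA}

We assume \eqref{H1} throughout, so that $\gm$ is complete. Distances and lengths refer to $\gm$.

\begin{theorem}\sl\label{prop}
Let $f\in\CH$, $t\in\R$ and $x\in\R^d$.

$i)$ If the distance from $x$ to $\supp f$ exceeds $|t|$, then $U(t)f$ vanishes near $x$.

$ii)$ If no geodesic of length $|t|$ joins $\supp f$ to $x$, then $U(t)f$ is smooth near $x$.
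\end{theorem}

Part $i)$ is finite speed of propagation. Part $ii)$ follows from H\"ormander's theorem \cite[Theorem 26.1.1]{Ho}: the wave front set of a solution of $(\partial_t^2-\Delta)v=0$ is a union of null bicharacteristics. Indeed, those passing over $(t,x)$ project to unit speed geodesics. At time $0$ they lie over points outside $\supp f$, near which $v$ vanishes by $i)$.

\begin{theorem}\sl\label{eig}
If $h\in L^2(\R^d)$ satisfies $-\Delta h=\lambda h$ with $\lambda>0$, then $h=0$.
\end{theorem}

This is the result of Donnelly \cite[Corollary 5.4]{Do} used in \cite[Section 3.2]{BH}. It does not require \eqref{H2}. It is also the main theorem of Ito and Skibsted \cite{IS}, with zero potential and $r=\<x\>$. Their hypotheses hold with critical energy $0$, because $\gm$ is complete, $\Delta$ has the unique continuation property, and, at infinity,
\begin{equation*}
|\nabla r|_\gm^2\to1,\qquad r\,\big|\nabla|\nabla r|_\gm^2\big|_\gm\to0,\qquad\nabla^2r^2-2\gm\to0,\qquad\Delta r^2\to2d.
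\end{equation*}

We end with the standard local theory.

\begin{lemma}\sl\label{local}
For data in $C_0^\infty(\R^d)$, there are $T_*\in\,]0,+\infty]$ and a smooth solution $v$ of \eqref{veq} on $[0,T_*[\times\R^d$ with the following properties. For each $T<T_*$, it has compact support in $[0,T]\times\R^d$ and is the only smooth solution there with these data. If $T_*<+\infty$, then $Dv$ is unbounded.
\end{lemma}

\begin{proof}
By Lemma \ref{ell}, the norm of $H^{k+1}\times H^k$ is equivalent to $\|f_0\|+\sum_{j\le k}\|A^jf\|_\CH$. Hence $U(t)$ is a strongly continuous group on this space. For $k>d/2$, $H^k$ is an algebra, and Picard iteration gives a maximal solution. Moser's inequality $\|G\|_{H^k}\lesssim\|Dv\|_{L^\infty}\|Dv\|_{H^k}$ and Gronwall's lemma show that it continues, in all these spaces at once, as long as $Dv$ is bounded. Smoothness in $t$ follows from the equation.

The difference $z$ of two smooth solutions satisfies a linear equation $\partial_t^2z-\Delta z=c(t,x)\cdot Dz$ with $c$ smooth. The energy inequality in backward light cones, which are compact, gives uniqueness. Comparison with the zero solution gives the support property.
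\end{proof}

\end{document}
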